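# On the Convergence of Asynchronous Parallel Iteration under Arbitrary Schedules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asynchronous parallel block coordinate update method uses gradients computed at outdated iterates. Its known constant stepsizes are tied to a bound on the delays or to their distribution, and neither is available before the method is run. We show that, for convex composite problems, the number of processors is all that one needs to know about the machine.

Let there be $m$ blocks and $p+1$ processors, and let $L_c$ and $L_f$ be the block and global Lipschitz constants of the gradient. The unmodified method converges under every schedule that does not depend on the blocks of unfinished updates, with a stepsize of order $\min\{1/L_c,\ m/(pL_f)\}$. In the nonsmooth case the second term loses a factor $\log(2+L_f/L_c)$. No larger order is possible even for synchronous execution. The averaged iterate converges at the serial rate however long the delays are, and the maximum delay enters the complexity of the last iterate only additively. A delay-free guarantee also holds for smooth nonconvex problems, while for nonsmooth nonconvex problems every stepsize can fail with two processors.

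## 1 Introduction

We study the problem
$$
\operatorname*{minimize}_{x\in\mathbb R^n}\ F(x)=f(x_1,\dots,x_m)+R(x),\qquad R(x)=\sum_{i=1}^m r_i(x_i), \tag{1}
$$
where $f$ is smooth and each $r_i$ is proper, closed and convex. LASSO, sparse logistic regression and the dual support vector machine have this form. Large instances are often solved by the asynchronous parallel block coordinate update (async-BCU) method, in which processors update random blocks without waiting for each other.

Most analyses of async-BCU set the stepsize from the maximum delay. Peng, Xu, Yan and Yin [16] pointed out that this number is unknown in practice, and they proposed to use the number of processors instead. Their justification goes through a model in which the delays are identically distributed, and Poisson with mean $p$ when there are $p+1$ identical processors. For convex problems they obtain near-linear speedup if $p=o(m^{1/2})$ in the smooth case and $p=o(m^{1/4})$ in the nonsmooth case. One slow or suspended processor is enough to invalidate the model.

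We prove that the stepsize can be set from $p$ with no model of the delays, and that $p$ can be nearly as large as in the synchronous method.

### 1.1 Algorithm

> **Algorithm 1** (async-BCU). Given $x^0\in\operatorname{dom}R$ in shared memory and a stepsize $\eta>0$, each of $p+1$ processors repeats the following *job*:
> 1. draw $i\in[m]=\{1,\dots,m\}$ uniformly at random;
> 2. read the shared vector as $\hat x$ and compute $\nabla_i f(\hat x)$;
> 3. atomically replace $x_i$ by $\operatorname{prox}_{\eta r_i}(x_i-\eta\nabla_i f(\hat x))$.

Number the writes $k=0,1,\dots$. Write $k$ changes only block $i_k$, by
$$
x^{k+1}_{i_k}=\operatorname{prox}_{\eta r_{i_k}}\big(x^k_{i_k}-\eta\nabla_{i_k}f(\hat x^k)\big),\qquad \hat x^k=x^{k-j_k},
$$
and $j_k$ is its *delay*. This is the method of [12, 13, 16]. It never measures a delay and never discards or damps an update.

### 1.2 Contributions

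Throughout, $c=1/4000$. We have not optimized constants.

- **Convex problems (Theorem 3, the main result).** Suppose that
$$
\eta\le 1/L_c\qquad\text{and}\qquad \eta L_f\log_2(2+\eta L_f)\le c\,m/p, \tag{2}
$$
where the logarithm can be dropped if $R=0$. Then $F(x^k)$ converges to the optimal value almost surely, for arbitrary and possibly adaptive delays. The averaged iterate has the serial $O(m/(\eta K))$ rate, up to a lower-order logarithmic term.
- **Additive cost of delays.** If $F$ grows quadratically with constant $\mu$ and the delays happen to be at most $J$, the last iterate reaches accuracy $\epsilon$ in $O\big((m+m/(\eta\mu)+J)\log(1/\epsilon)\big)$ writes. The stepsize does not depend on $J$.
- **Sharpness (Proposition 2).** Condition (2) is necessary up to a constant and the logarithm. It permits the serial stepsize $1/L_c$, and hence linear speedup, for $p$ up to order $mL_c/(L_f\log(2+L_f/L_c))$. This is $\Theta(m)$ when $L_f=O(L_c)$.
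- **Nonconvex problems.** A stepsize set from $p$ suffices if $R=0$ (Theorem 2). With constraints, no such stepsize exists (Proposition 1).

The usual analysis bounds the error of a stale gradient by the distance that the iterate has moved. This costs a factor of the delay, since the iterate can travel far along a flat valley while making little progress. The gradient, however, hardly changes along such a valley. We prove that its squared change over *any* interval is bounded, in expectation, by the progress made in that interval, with a constant independent of the interval's length. Each write lies inside at most $p$ other jobs, so its progress is charged at most $p$ times.

### 1.3 Notation and assumptions

The vector $U_iy$ equals $y_i$ in block $i$ and zero elsewhere. We write $a\wedge b=\min\{a,b\}$ and $D(y,x)=f(y)-f(x)-\langle\nabla f(x),y-x\rangle$.

**Assumption 1.** Problem (1) has a nonempty solution set $X^*$, with optimal value $F^*$.

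**Assumption 2.** For all $x,y,i$,
$$
\|\nabla f(x+y)-\nabla f(x)\|\le L_f\|y\|,\qquad \|\nabla f(x+U_iy)-\nabla f(x)\|\le L_r\|y_i\|,
$$
$$
\|\nabla_i f(x+U_iy)-\nabla_i f(x)\|\le L_c\|y_i\|.
$$

The smallest such constants satisfy $L_c\le L_r\le L_f\le\sqrt m\,L_r$. We use the standard consequences [15]
$$
D(x+U_iy,x)\le \tfrac{L_c}{2}\|y_i\|^2, \tag{3}
$$
$$
\|\nabla f(y)-\nabla f(x)\|^2\le 2L_fD(y,x)\quad\text{if } f\text{ is convex.} \tag{4}
$$

**Assumption 3.** There is a filtration $(\mathcal F_k)$ such that $i_k$ is $\mathcal F_{k+1}$-measurable, uniform on $[m]$, and independent of $\mathcal F_k$. The $l$-th job of processor $a\in\{0,\dots,p\}$ reads $x^{\sigma_{a,l}}$ and performs write number $\tau_{a,l}$, where
$$
\sigma_{a,1}\le\tau_{a,1}<\sigma_{a,2}\le\tau_{a,2}<\cdots
$$
are stopping times, equal to $\infty$ from some point on if the processor stops. Every $k$ equals exactly one $\tau_{a,l}$.

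**Remark 1.** The schedule may be chosen by an adversary who sees everything written so far and who may suspend processors for any length of time. The adversary does not see the blocks of unfinished jobs. This restriction and the consistency of reads are both inherited from [16], and we return to them in Section 6.

We take $p\ge1$ and $0<\eta\le1/L_c$ unless stated otherwise, and $\mathbb E_k$ denotes expectation given $\mathcal F_k$. Each $x^k$ takes finitely many values, so all finite sums below are integrable.

## 2 Related works

Asynchronous iterations go back to Chazan and Miranker [4]. The classical theory [1] allows arbitrary delays under a maximum-norm contraction, and otherwise it typically requires bounded delays.

For randomized async-BCU with delays at most $J$, linear speedup was proved for $J=O(m^{1/2})$ in the smooth case [13] and for $J=O(m^{1/4})$ in the composite case [12]. Traoré, Salzo and Villa [20] allow composite problems with stepsizes of order $1/(L_c+L_rJ/\sqrt m)$. Cheung, Cole and Tao [5] reach the order $m^{1/2}$ even when delays depend on the blocks, a setting that we do not cover. Delays of order up to $m$ are tolerated for pseudo-contractive fixed-point iterations [7] and for suitable linear systems [3]. In all these results the admissible stepsize decreases with $J$. Unbounded delays are treated in [8, 16, 19], with stepsizes that depend on the delay distribution or on the observed delays.

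Other works change the algorithm. Wu et al. [22] adapt the stepsize to measured delays. The DEGAS method [21] overwrites a block with a value computed entirely from the stale iterate. It admits the delay-free stepsizes $\eta<2/L_f$, and its complexity bound is the serial bound for that stepsize multiplied by $1+J/m$.

For stochastic gradient descent on smooth objectives, Koloskova, Stich and Jaggi [9] and Mishchenko et al. [14] obtained rates governed by the number of workers, using bounded gradients or delay-adaptive stepsizes. Without either, the bound in [9] contains $\sqrt{pJ}$. Gradient clipping also removes the maximum delay [6]. The counting in our Lemma 3 comes from [9, 14]. Our last-iterate argument proceeds in epochs, in the spirit of [10].

Our benchmarks are the serial method [11, 17] and the synchronous Shotgun method [2], for which the parallelism limit $mL_c/L_f$ was identified.

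## 3 Fundamental bounds

Let $\Delta_k=F(x^k)-F^*$ and
$$
G^k=\nabla f(x^k),\qquad e^k=\nabla f(\hat x^k)-G^k,\qquad d^k=\operatorname{prox}_{\eta R}\big(x^k-\eta\nabla f(\hat x^k)\big)-x^k,
$$
so that $x^{k+1}=x^k+U_{i_k}d^k$. As is usual in coordinate descent [5, 17], we measure progress by the decrease of the proximal model:
$$
\varphi_i^k(d)=r_i(x_i^k)-r_i(x_i^k+d)-\langle G_i^k,d\rangle-\tfrac1{2\eta}\|d\|^2,\qquad w_i^k=\max_d\varphi_i^k(d)\ge0 .
$$
Set
$$
z_i^k=w_i^k+\tfrac\eta2\|e_i^k\|^2,\qquad W_k=\sum_iw_i^k,\qquad \varepsilon_k=\tfrac\eta2\|e^k\|^2,\qquad Z_k=W_k+\varepsilon_k .
$$
All of these are $\mathcal F_k$-measurable. The point $x^k$ is critical exactly when $W_k=0$. If $R=0$, then $W_k=\frac\eta2\|G^k\|^2$.

**Lemma 1 (One step).** For all $k$ and $i$,
$$
\|d_i^k\|^2\le4\eta z_i^k,\qquad \Delta_{k+1}-\Delta_k\le-w_{i_k}^k+\tfrac\eta2\|e_{i_k}^k\|^2. \tag{5}
$$
If $f$ is convex, then $|\Delta_{k+1}-\Delta_k|\le3z_{i_k}^k$, and every $\mathcal F_k$-measurable $y\in\operatorname{dom}R$ satisfies
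$$
\tfrac m{2\eta}\,\mathbb E_k\big[\|x^{k+1}-y\|^2-\|x^k-y\|^2\big]\le F(y)-F(x^k)+D(x^k,\hat x^k)+2Z_k. \tag{6}
$$

*Proof.* Drop the indices $i,k$. The functions $\varphi$ and $\hat\varphi=\varphi-\langle e,\cdot\rangle$ are $\frac1\eta$-strongly concave and vanish at $0$. The vector $d$ maximizes $\hat\varphi$; let $g$ maximize $\varphi$. Then $\|g\|^2\le2\eta w$ and
$$
\tfrac1{2\eta}\|d\|^2\le\hat\varphi(d)\le w-\tfrac1{2\eta}\|d-g\|^2+\|e\|\|d-g\|+\|e\|\|g\|\le 2w+\eta\|e\|^2=2z .
$$
Also $\hat\varphi(g)\le\hat\varphi(d)-\frac1{2\eta}\|g-d\|^2$, which gives $w\le\varphi(d)+\frac\eta2\|e\|^2$. By (3) and $\eta L_c\le1$, updating this block changes $F$ by at most $-\varphi(d)$. This proves (5). If $f$ is convex, the change is at least $-\varphi(d)-\frac1{2\eta}\|d\|^2\ge-3z$.

The left side of (6) equals $\frac1\eta\langle d^k,x^k-y\rangle+\frac1{2\eta}\|d^k\|^2$. Since $-\nabla f(\hat x^k)-d^k/\eta\in\partial R(x^k+d^k)$, it is at most
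$$
R(y)-R(x^k)+\langle\nabla f(\hat x^k),y-x^k\rangle+\sum_i\hat\varphi_i^k(d_i^k).
$$
The sum is at most $2Z_k$. By convexity, the inner product is at most $f(y)-f(x^k)+D(x^k,\hat x^k)$. ∎

A *window* is a pair of bounded stopping times $\sigma\le\tau$. Its *progress* is
$$
A(\sigma,\tau)=\frac1m\sum_{u=\sigma}^{\tau-1}Z_u,\qquad \mathcal E(\sigma,\tau)=\mathbb EA(\sigma,\tau).
$$
We omit the arguments when the window is clear. Progress is additive over consecutive windows. Since $\{\sigma\le u<\tau\}\in\mathcal F_u$, inequalities for $\mathbb E_u$ can be summed over a window.

**Lemma 2 (Displacement).** For a window $(\sigma,\tau)$, let
$$
M=\max_{\sigma\le t\le\tau}\Big\|\sum_{u=\sigma}^{t-1}\big(U_{i_u}d^u-\tfrac1md^u\big)\Big\|.
$$
Then
$$
\mathbb EM^2\le16\eta\mathcal E,\qquad \|x^t-x^s\|^2\le8M^2+8\eta\tfrac{\tau-\sigma}{m}A\quad\text{for }\sigma\le s,t\le\tau. \tag{7}
$$
If $\tau-\sigma\le h$ for a constant $h$, then
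$$
\mathbb E\|x^\tau-x^\sigma\|^2\le8\eta\big(1+\tfrac hm\big)\mathcal E,\qquad \mathbb E\max_{\sigma\le t\le\tau}\|x^t-x^\sigma\|^2\le8\eta\big(4+\tfrac hm\big)\mathcal E. \tag{8}
$$

*Proof.* The sums defining $M$ form a martingale. By (5), its final second moment is at most $\frac1m\mathbb E\sum_u\|d^u\|^2\le4\eta\mathcal E$, so Doob's inequality gives $\mathbb EM^2\le16\eta\mathcal E$. The vector $x^t-x^\sigma$ is this martingale plus $\frac1m\sum_{u=\sigma}^{t-1}d^u$. By Cauchy–Schwarz,
$$
\Big(\frac1m\sum_{u=\sigma}^{\tau-1}\|d^u\|\Big)^2\le4\eta\frac{\tau-\sigma}mA.
$$
The remaining claims follow from $(a+b)^2\le2a^2+2b^2$. ∎

**Lemma 3 (Counting).** Let $q$ be a nonnegative function and let $a_u\ge0$ be random variables. Suppose that $\mathbb Eq(x^\sigma,x^\tau)\le\mathbb E\sum_{u=\sigma}^{\tau-1}a_u$ for every window with $\tau\le K$. Then, for $0\le t\le K$,
$$
\sum_{k<K}\mathbb E\big[\mathbf 1_{\{k-j_k\ge t\}}\,q(\hat x^k,x^k)\big]\le p\sum_{u=t}^{K-1}\mathbb Ea_u .
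$$

*Proof.* Clip every $\sigma_{a,l}$ and $\tau_{a,l}$ to the interval $[t,K]$. This produces windows, and it does not change the jobs that appear on the left. Apply the hypothesis to each window and add. An index $u\in[t,K)$ satisfies $\sigma_{a,l}\le u<\tau_{a,l}$ for at most one job of each processor, and for no job of the processor that performs write $u$. Hence $a_u$ is counted at most $p$ times. ∎

We say that the *variation bound* holds with constant $\Lambda$ if
$$
\mathbb E\|G^\tau-G^\sigma\|^2\le\Lambda\,\mathcal E(\sigma,\tau)\quad\text{for every window.} \tag{V}
$$

**Theorem 1 (Fundamental bound).** If (V) holds and $\eta\Lambda p\le m/4$, then for $0\le t\le K$,
$$
\sum_{k<K}\mathbb E\big[\mathbf 1_{\{k-j_k\ge t\}}\varepsilon_k\big]\le\frac18\sum_{u=t}^{K-1}\mathbb EZ_u,\qquad\text{and}\qquad \sum_{k=0}^\infty\mathbb EZ_k\le\frac43m\Delta_0 . \tag{9}
$$

*Proof.* The first inequality is Lemma 3 with $a_u=\eta\Lambda Z_u/(2m)$. By (5),
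$$
\mathbb E_k\Delta_{k+1}\le\Delta_k-\tfrac1m(W_k-\varepsilon_k). \tag{10}
$$
Summing gives $\sum_{k<K}\mathbb E(Z_k-2\varepsilon_k)\le m\Delta_0$. Now use the first inequality with $t=0$. ∎

It remains to find $\Lambda$ for each class of problems.

## 4 Convergence results for the smooth case

In this section $R=0$.

### 4.1 Convergence for the nonconvex case

**Theorem 2 (Nonconvex smooth case).** Under Assumptions 1–3, let $\eta\le1/L_c$ and
$$
\eta\cdot\min\Big\{\frac{L_rp}{\sqrt m},\ L_f\Big(\sqrt{\frac pm}+\frac pm\Big)\Big\}\le c .
$$
Then $\sum_k\mathbb E\|\nabla f(x^k)\|^2\le8m\Delta_0/(3\eta)$. In particular, $\nabla f(x^k)\to0$ almost surely.

**Remark 2.** The first term of the minimum gives, up to a constant, the stepsize that [16, Theorem 2] derives for random delays with mean $p$. Here it is valid for every schedule.

*Proof.* Fix a window and let $h=128p$. Define
$$
\sigma_l=(\sigma+lh)\wedge\tau,\qquad o_l=\max_{\sigma_l\le t\le\sigma_{l+1}}\|G^t-G^{\sigma_l}\|,\qquad O^2=\sum_lo_l^2 .
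$$
We can bound $o_l$ either by $L_r\sum_{u=\sigma_l}^{\sigma_{l+1}-1}\|d^u_{i_u}\|$ or by $L_f\max_t\|x^t-x^{\sigma_l}\|$. By (5) and (8),
$$
\mathbb EO^2\le\eta B\mathcal E,\qquad B=\min\{4hL_r^2,\ 8(4+h/m)L_f^2\}.
$$

If $\tau-\sigma<h$, then $\|G^\tau-G^\sigma\|\le O$. Otherwise let $N=\lfloor(\tau-\sigma)/h\rfloor\ge1$. Since $\sum_u\frac\eta2\|G^u\|^2\le mA$, each interval $[\sigma_l,\sigma_{l+1})$ with $l<N$ contains an index $u$ with $\|G^u\|\le b:=\sqrt{2mA/(\eta h)}$. Therefore
$$
\|G^\sigma\|\le b+o_0,\qquad \|G^\tau\|\le b+2o_{N-1}+o_N,
$$
and so $\|G^\tau-G^\sigma\|\le2b+\sqrt{10}\,O$.

In both cases $\|G^\tau-G^\sigma\|^2\le8b^2+20O^2$, so (V) holds with $\Lambda=16m/(\eta h)+20\eta B$. The stepsize condition implies $160\eta^2Bp\le m$. Hence $\eta\Lambda p/m\le\frac18+\frac18$, and Theorem 1 applies. ∎

### 4.2 Variation bound for the convex case

For any $\mathcal F_u$-measurable $y$, (3) and (5) give
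$$
\mathbb E_uD(x^{u+1},y)-D(x^u,y)\le\tfrac1m\big(\|G^u-\nabla f(y)\|\,\|d^u\|+2Z_u\big). \tag{11}
$$

**Lemma 4.** If $f$ is convex and $R=0$, then (V) holds with $\Lambda=220L_f$.

*Proof.* We cut the window each time the gradient norm halves. Let $\rho_0=\sigma$ and
$$
\rho_{l+1}=\tau\wedge\min\{u>\rho_l:\|G^u\|<\tfrac12\|G^{\rho_l}\|\},\qquad \delta_l=\|G^{\rho_{l+1}}-G^{\rho_l}\|.
$$
For $\rho_l\le u<\rho_{l+1}$ we have $\|G^u-G^{\rho_l}\|\le3\|G^u\|\le3\sqrt{2Z_u/\eta}$. Thus the right side of (11) with $y=x^{\rho_l}$ is at most $(6\sqrt2+2)Z_u/m\le11Z_u/m$. Summing and using (4) gives $\mathbb E\sum_l\delta_l^2\le22L_f\mathcal E$.

Let $N$ be the number of nonempty pieces. If $N\ge2$, then $\|G^{\rho_{N-1}}\|\le\|G^{\rho_1}\|<\frac12\|G^\sigma\|$. It follows that $\|G^{\rho_{N-1}}-G^\sigma\|\le\frac32\|G^\sigma\|\le3\delta_0$, and hence
$$
\|G^\tau-G^\sigma\|^2\le(3\delta_0+\delta_{N-1})^2\le10\sum_l\delta_l^2 .
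$$
The final bound also holds if $N\le1$. ∎

The resulting rates are included in Theorem 3.

## 5 Convergence results for the nonsmooth case

When $R\ne0$, a large gradient can be absorbed by a constraint without producing any progress. The arguments of Section 4 then fail, and convexity becomes essential.

### 5.1 The nonconvex case

**Proposition 1.** For every $\eta>0$ there is an instance of (1) with $m=1$, $L_f\le2$ and $R$ the indicator of the unit disk, together with a schedule for two processors, such that no limit point of Algorithm 1 is critical.

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$. Let $\gamma=\arg(1+\eta e^{\mathrm i\pi/3})\in(0,\pi/3)$ and $I=[\gamma/4,\,2\pi-\gamma/4]$. Take a smooth $2\pi$-periodic function $h$ with $h'=-1$ on $I$, and a smooth compactly supported $\psi$ equal to $h(\arg x)$ near the unit circle. Put $f(x)=-\frac12\|x\|^2+\epsilon\psi(x)$. For small $\epsilon>0$ we have $L_f\le2$.

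For $\theta\in I$ we have $-\nabla f(e^{\mathrm i\theta})=(1+\mathrm i\epsilon)e^{\mathrm i\theta}$, so the arc $I$ contains no critical point. An update at angle $\theta$ that uses a read at angle $\hat\theta\in I$ moves to the projection of
$$
e^{\mathrm i\theta}\big(1+\eta(1+\mathrm i\epsilon)e^{\mathrm i(\hat\theta-\theta)}\big).
$$
With no delay, this is a rotation by $\omega=\arctan\frac{\eta\epsilon}{1+\eta}$.

Start at $\theta=\gamma/2$ and let the first processor run with no delay. The second reads the first iterate with $\theta\ge\pi/3-\gamma/2$ and writes as soon as $\theta\ge2\pi-\gamma/2$. At that moment $\hat\theta-\theta$ is within $\omega$ of $\pi/3$ modulo $2\pi$. The write therefore lands on the circle at angle $\gamma/2+o(1)$ as $\epsilon\to0$. For small $\epsilon$ this angle lies in $(\gamma/4,\pi/3-\gamma/2)$, and the cycle can be repeated forever. All iterates remain in the closed arc $I$. ∎

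**Remark 3.** Delays of order $m$ are harmless even in this class. If $j_k\le J$ for all $k$, end each window in the proof of Lemma 3 at $\tau\wedge(\sigma+J)$ and apply (8). Then (9) holds whenever $32\eta^2L_f^2(1+J/m)\,p\le m$.

### 5.2 Convergence rate for the convex case

In this subsection $f$ is convex. For $y\in\operatorname{dom}R$,
$$
D(y,x^u)=F(y)-F(x^u)+\sum_ib_i(y_i-x_i^u),\qquad b_i(d)=\varphi_i^u(d)+\tfrac1{2\eta}\|d\|^2 .
$$
Each $b_i$ is concave with $b_i(0)=0$, so $b_i(d)\le b_i(\theta d)/\theta$ for $0<\theta\le1$. This gives
$$
D(y,x^u)\le F(y)-F(x^u)+\frac1\theta\sum_{i:\,y_i\ne x_i^u}w_i^u+\frac\theta{2\eta}\|y-x^u\|^2. \tag{12}
$$
We first treat two special kinds of window.

**Lemma 5.** A window $(\alpha,\beta)$ satisfies $\mathbb E\|G^\beta-G^\alpha\|^2\le22L_f\,\mathcal E(\alpha,\beta)$ in each of the following cases:

(a) $\beta-\alpha\le m/(\eta L_f)$;

(b) $\beta-\alpha\le m$, and $W_u\ge W_\alpha/2$ whenever $\alpha\le u<\beta$.

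*Proof.* By (4), it suffices to show that $\mathbb ED(x^\beta,x^\alpha)\le11\mathcal E$.

(a) By (4) and (5),
$$
\|G^u-G^\alpha\|\|d^u\|\le\tfrac\eta2\|G^u-G^\alpha\|^2+\tfrac1{2\eta}\|d^u\|^2\le\eta L_fD(x^u,x^\alpha)+2Z_u .
$$
Let $\phi(t)=\mathbb ED(x^{(\alpha+t)\wedge\beta},x^\alpha)$. Then (11) gives $\phi(t)\le4\mathcal E+\frac{\eta L_f}m\sum_{s<t}\phi(s)$. By induction, $\phi(t)\le4\mathcal E(1+\eta L_f/m)^t$, which is at most $11\mathcal E$ for $t\le m/(\eta L_f)$.

(b) Only the blocks $i_\alpha,\dots,i_{\beta-1}$ change in the window. So (12) with $\theta=1$ gives
$$
D(x^\beta,x^\alpha)\le\Delta_\beta-\Delta_\alpha+\sum_{u=\alpha}^{\beta-1}w^\alpha_{i_u}+\tfrac1{2\eta}\|x^\beta-x^\alpha\|^2 .
$$
By (10), $\mathbb E(\Delta_\beta-\Delta_\alpha)\le\mathcal E$. The sum has expectation $\frac1m\mathbb E\sum_uW_\alpha\le2\mathcal E$. By (8), the last term has expectation at most $8\mathcal E$. ∎

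The next lemma is the main estimate.

**Lemma 6 (Variation bound).** If $f$ is convex, then (V) holds with $\Lambda=762\lambda L_f$, where $\lambda=\log_2(2+\eta L_f)$.

*Proof.* Fix a window and put $\ell=\tau-\sigma$. When $\ell\ge1$, let $v$ minimize $W_u$ over $\sigma\le u<\tau$. Then $W_v\le mA/\ell$. The index $v$ is not a stopping time, and we use it only in pathwise inequalities. We split the event $\{\ell\ge1\}$ into
$$
\Omega_1=\{W_v\le A\}\qquad\text{and}\qquad\Omega_2=\{W_v>A\}.
$$

*On $\Omega_1$ we compare both endpoints with $x^v$.* Put $\theta=1\wedge(m/\ell)$, so that $W_v\le\theta A$ and $\theta\ell/m\le1$. For $y\in\{x^\sigma,x^\tau\}$, (12) and (7) give
$$
D(y,x^v)\le F(y)-F(x^v)+5A+4M^2/\eta .
$$
Adding these two inequalities and using (4), we obtain
$$
\|G^\tau-G^\sigma\|^2\le4L_f\Big(\sum_{u=\sigma}^{\tau-1}|\Delta_{u+1}-\Delta_u|+10A+\frac{8M^2}\eta\Big)\quad\text{on }\Omega_1 .
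$$
The right side is nonnegative everywhere. By Lemmas 1 and 2, its expectation is at most $4L_f(3+10+128)\mathcal E=564L_f\mathcal E$.

*On $\Omega_2$ the sequence $W_u$ can halve only a few times.* Here $A\ge W_v/m>0$ and $A<W_v\le mA/\ell$, so $\ell<m$. Thus $\tau$ coincides on $\Omega_2$ with the stopping time $\tau'=\tau\wedge(\sigma+m)$.

Let $h=\lfloor m/(\eta L_f)\rfloor+1$. For each fixed $t\in\{0,\dots,h-1\}$, define stopping times
$$
\rho_0=(\sigma+t)\wedge\tau',\qquad \rho_{l+1}=\tau'\wedge\min\{u>\rho_l:W_u<W_{\rho_l}/2\},
$$
and put
$$
Y_t=\|G^{\rho_0}-G^\sigma\|^2+\sum_l\|G^{\rho_{l+1}}-G^{\rho_l}\|^2 .
$$
Lemma 5(a) applies to the first term and Lemma 5(b) to the others. Hence $\mathbb EY_t\le22L_f\mathcal E$.

Now fix an outcome in $\Omega_2$. If $\ell<h$, then $\|G^\tau-G^\sigma\|^2\le Y_{h-1}$. If $\ell\ge h$, then $\sum_{t<h}W_{\sigma+t}\le mA$, so at least half of the values of $t$ satisfy
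$$
W_{\sigma+t}\le2mA/h\le2\eta L_fA .
$$
For such a $t$, the inequality $\rho_l<\tau$ implies $A<W_{\rho_l}\le2^{1-l}\eta L_fA$, and therefore $l<1+\lambda$. So $Y_t$ has at most $\lambda+3\le4\lambda$ nonzero terms, and Cauchy–Schwarz gives $\|G^\tau-G^\sigma\|^2\le4\lambda Y_t$. Averaging over these $t$, we find in both cases that
$$
\|G^\tau-G^\sigma\|^2\le Y_{h-1}+\frac{8\lambda}h\sum_{t<h}Y_t\quad\text{on }\Omega_2 .
$$
The right side has expectation at most $(22+176\lambda)L_f\mathcal E$. Since $\lambda\ge1$, the two contributions total at most $762\lambda L_f\mathcal E$. ∎

**Theorem 3 (Convergence rate for the convex case).** Under Assumptions 1–3, let $f$ be convex. Suppose that (2) holds, or that $R=0$ and $\eta\le\min\{1/L_c,\ cm/(pL_f)\}$. For $K\ge1$, put $n_K=1+\lceil\log_2K\rceil$ and
$$
C_K=\frac m\eta\operatorname{dist}^2(x^0,X^*)+(7m+3p\,n_K)\Delta_0 .
$$

1. We have $F(x^k)\to F^*$ almost surely and in expectation. The average $\bar x^K=\frac1K\sum_{k<K}x^k$ satisfies
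$$
\mathbb EF(\bar x^K)-F^*\le\frac1K\sum_{k<K}\mathbb E\Delta_k\le\frac{C_K}K .
$$
2. If $J\ge1$ is an integer such that $j_k\le J$ almost surely for all $k<K$, then
$$
\mathbb EF(x^K)-F^*\le\frac{3C_K}K+2\cdot4^{-\lfloor K/(2J)\rfloor}\Delta_0 .
$$
3. If, in addition, $F(x)-F^*\ge\frac\mu2\operatorname{dist}^2(x,X^*)$ for all $x$ and some $\mu>0$, then
$$
\mathbb EF(x^K)-F^*\le2\cdot2^{-\lfloor K/(J+N)\rfloor}\Delta_0,\qquad N=\big\lceil8m\big(1+\tfrac2{\eta\mu}\big)\big\rceil .
$$

**Remark 4 (Comparison of stepsize).** The choice
$$
\eta=\min\Big\{\frac1{L_c},\ \frac{cm}{pL_f\log_2(2+L_f/L_c)}\Big\}
$$
satisfies (2). Since $L_f\le\sqrt mL_r$, it is at least of order $1/(L_c+L_rp/\sqrt m)$, up to the logarithm. It is much larger when $L_f\ll\sqrt mL_r$. The stepsize of [20] has the maximum delay in place of $p$.

**Remark 5 (Comparison of rates).** The serial bound is $m\big(\frac1{2\eta}\operatorname{dist}^2(x^0,X^*)+\Delta_0\big)/(m+K)$ [11]. Our additional term $3pn_K\Delta_0$ is $O((m+p)\Delta_0)$ as long as $K\le2^{m/p}$. The number $J$ is not used by the algorithm and may grow with $K$. Some such term is unavoidable for the last iterate, because a gradient read at $x^0$ can be written at step $K-1$.

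The proof needs one more estimate. Write $D_u=D(x^u,\hat x^u)$.

**Lemma 7.** Every window with $\tau\le K$ satisfies
$$
\mathbb E\|x^\tau-x^\sigma\|^2\le\frac{2\eta n_K}m\,\mathbb E\sum_{u=\sigma}^{\tau-1}(2\Delta_u+D_u+2Z_u).
$$

*Proof.* Put $\rho_0=\sigma$ and $\rho_{n_K}=\tau$. For $l<n_K-1$, put $\rho_{l+1}=\tau\wedge\min\{u>\rho_l:\Delta_u<\Delta_{\rho_l}/2\}$. Summing (6) with $y=x^{\rho_l}$ gives
$$
\tfrac m{2\eta}\mathbb E\|x^{\rho_{l+1}}-x^{\rho_l}\|^2\le\mathbb E\sum_{u=\rho_l}^{\rho_{l+1}-1}(\Delta_{\rho_l}-\Delta_u+D_u+2Z_u).
$$
On every piece but the last, $\Delta_{\rho_l}-\Delta_u\le\Delta_u$. If the last piece is nonempty, then $\Delta_{\rho_l}\le\Delta_\sigma/K$ on it, so its terms $\Delta_{\rho_l}$ total at most $\Delta_\sigma\le\sum_{u=\sigma}^{\tau-1}\Delta_u$. Add over the $n_K$ pieces and apply Cauchy–Schwarz. ∎

*Proof of Theorem 3.* By Lemma 6 or Lemma 4, we have $\eta\Lambda p\le m/4$, so (9) holds.

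*Part 1.* Let $X$, $Y$ and $S$ be the sums over $k<K$ of $\mathbb E\Delta_k$, $\mathbb ED_k$ and $\mathbb EZ_k$, respectively. Summing (6) with $y$ the projection of $x^0$ onto $X^*$ gives
$$
X\le\tfrac m{2\eta}\operatorname{dist}^2(x^0,X^*)+Y+2S. \tag{13}
$$
Convexity gives $D_k\le\|e^k\|\|x^k-\hat x^k\|$. By (9), and by Lemmas 3 and 7,
$$
\sum_{k<K}\mathbb E\|e^k\|^2\le\frac S{4\eta},\qquad\sum_{k<K}\mathbb E\|x^k-\hat x^k\|^2\le\frac{2\eta pn_K}m(2X+Y+2S).
$$
Cauchy–Schwarz and Young's inequality now yield
$$
Y\le\sqrt{\tfrac{pn_KS}{2m}(2X+Y+2S)}\le\tfrac15(2X+Y+2S)+\tfrac{5pn_K}{8m}S,
$$
that is, $Y\le\frac12(X+S)+\frac{25pn_K}{32m}S$. Substituting this into (13) and using $S\le\frac43m\Delta_0$ gives $X\le C_K$. The bound for $\bar x^K$ follows by convexity.

Since $C_K=o(K)$, we have $\liminf_k\mathbb E\Delta_k=0$. By (10) and $\sum_k\mathbb E\varepsilon_k<\infty$, the sequence $\mathbb E\Delta_k$ converges, and $\Delta_k$ converges almost surely by the Robbins–Siegmund theorem [18]. Both limits are zero, the second by Fatou's lemma.

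*Part 2.* For $0\le t\le K$, define
$$
V_t=\frac1m\sum_{k=t}^{K-1}\mathbb E\varepsilon_k,\qquad H_t=\mathbb E\Delta_t+V_t .
$$
By (10), $H_{t+1}\le H_t-\mathbb EW_t/m$. Hence $H_t$ is nonincreasing and $\sum_{k=t}^{K-1}\mathbb EW_k\le mH_t$. Also $H_K=\mathbb E\Delta_K$, and $H_0\le\frac76\Delta_0$ by (9).

Every write $k$ with $t+J\le k<K$ has $k-j_k\ge t$. So (9) gives, whenever $t+J\le K$,
$$
V_{t+J}\le\tfrac18(H_t+V_t)\le\tfrac14H_t. \tag{14}
$$
Thus $H_k\le\mathbb E\Delta_k+\frac14H_{k-J}$ for $J\le k\le K$. Let $s=\lfloor K/(2J)\rfloor$. For $\lfloor K/2\rfloor\le k<K$, iterating $s$ times gives
$$
H_K\le H_k\le\sum_{l<s}4^{-l}\,\mathbb E\Delta_{k-lJ}+4^{-s}H_0 .
$$
Averaging over these $k$ and using Part 1, we get $H_K\le\frac{8C_K}{3K}+\frac76\,4^{-s}\Delta_0$.

*Part 3.* Let $y$ be the projection of $x^k$ onto $X^*$ and let $\theta=\eta\mu/(2+\eta\mu)$. Evaluating each $\varphi_i^k$ at $\theta(y_i-x_i^k)$ and using convexity gives
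$$
W_k\ge\theta\Delta_k-\tfrac{\theta^2}{2\eta}\|y-x^k\|^2\ge\tfrac\theta2\Delta_k .
$$
Suppose that $t+J+N\le K$. Some $k\in[t+J,\,t+J+N)$ has $\mathbb EW_k\le mH_t/N$, and hence $\mathbb E\Delta_k\le H_t/4$. By (14),
$$
H_{t+J+N}\le H_k\le\mathbb E\Delta_k+V_{t+J}\le\tfrac12H_t .
$$
Iterating from $t=0$ completes the proof. ∎

## 6 Sharpness and delay models

### 6.1 Necessity of the conditions

The next statement is the usual stability limit of synchronous updates. It applies here because synchronous execution is one of our schedules.

**Proposition 2.** Let $m\ge2$ and $0<L_c\le L_f\le mL_c$. There is a convex quadratic with these constants for which convergence of $\mathbb EF(x^k)$ to $F^*$ under all schedules requires
$$
\eta\le2\min\Big\{\frac1{L_c},\ \frac m{(p+1)L_f}\Big\}.
$$

*Proof.* Take scalar blocks, $R=0$, $x^0=(1,\dots,1)$, and
$$
f(x)=\tfrac\alpha2\|x\|^2+\tfrac\beta2\Big(\sum_ix_i\Big)^2,
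$$
where $\alpha,\beta\ge0$ solve $\alpha+\beta=L_c$ and $\alpha+m\beta=L_f$. If $\eta\ge2/L_c$, an update with no delay never decreases $f$.

Next, let all processors read the same iterate and then all write. After $l$ such rounds, the mean iterate is $(1-\eta(p+1)L_f/m)^lx^0$. If $\eta>2m/((p+1)L_f)$, Jensen's inequality shows that $\mathbb Ef(x^k)$ is unbounded. ∎

The independence in Assumption 3 cannot simply be dropped either. Take $f=\frac12\|x\|^2$ and a scheduler that sees the blocks. It suspends each processor that draws block 1 until all of them have done so. It then lets all of them read, and afterwards lets all of them write. Each such round multiplies $x_1$ by $1-(p+1)\eta$. This forces $\eta<2/(p+1)$, and the speedup is lost.

### 6.2 Poisson and other random delays

Suppose, as in [16], that the delays have a common distribution with mean $T>0$, and that each $j_k$ is independent of the past and of $i_k$. Conditioning on $j_k$ and applying the hypothesis of Lemma 3 to deterministic windows gives
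$$
\sum_{k<K}\mathbb Eq(\hat x^k,x^k)\le\sum_{u<K}\mathbb Ea_u\sum_{k>u}\operatorname{Prob}(j_k\ge k-u)\le T\sum_{u<K}\mathbb Ea_u .
$$
The other lemmas do not use the processors. Therefore Theorem 2 and Part 1 of Theorem 3 hold with $p=\lceil T\rceil$. A finite mean thus suffices for an $O(1/K)$ ergodic rate up to the logarithmic term, whereas the convex rates in [16] need an exponential moment.

### 6.3 Processors of different speeds

Suppose that processor $a$ takes time $t_a$ per job. Let $t_{\max}=\max_at_a$, and let $\nu=\sum_a1/t_a$ be the total throughput. The delays are at most $2t_{\max}\nu$, and $K$ writes are completed by time $K/\nu+t_{\max}$. When (2) permits $\eta=1/L_c$, Part 3 of Theorem 3 gives accuracy $\epsilon$ in time
$$
O\Big(\Big(\frac{m(1+L_c/\mu)}\nu+t_{\max}\Big)\log\frac{\Delta_0}\epsilon\Big).
$$
The first term is the serial work divided by the total throughput. The slowest processor adds $O(t_{\max})$ per halving of the error, regardless of the conditioning. In bounds that use a stepsize inversely proportional to the maximum delay, $t_{\max}$ is multiplied by a condition number.

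### 6.4 Inconsistent reads

Reads need not be instantaneous. Suppose that a job $(\sigma,\tau)$ reads block $i$ at a stopping time $\sigma^i\in[\sigma,\tau]$ with $\sigma^i-\sigma\le m/(\eta L_f)$, and measure its delay from $\sigma$.

The vector $y^u=(x_i^{u\wedge\sigma^i})_i$ starts at $x^\sigma$ and ends at $\hat x$. It moves by $U_{i_u}\tilde d^u$, where $\tilde d^u$ is $d^u$ with the blocks already read set to zero. Since $\tilde d^u$ is $\mathcal F_u$-measurable, the proof of Lemma 5(a) applies to $y^u$. For convex $f$ it gives
$$
\mathbb E\|\nabla f(\hat x)-G^\sigma\|^2\le22L_f\,\mathcal E(\sigma,\tau).
$$
The proof of Theorem 1 then goes through with $2\Lambda+44L_f$ in place of $\Lambda$. Hence (9) and Part 3 of Theorem 3 remain valid with $c/2$ in place of $c$. The time between the read and the write is still unrestricted.

## 7 Conclusions

For convex composite problems, async-BCU can use essentially the stepsize of its synchronous counterpart under any schedule that is blind to unfinished blocks. The delays do not affect the ergodic rate, and they affect the last iterate only additively. A stepsize set from the number of processors also works for smooth nonconvex problems, but not for nonsmooth nonconvex ones.

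We do not know whether the logarithm in (2) is necessary, or whether the stepsize in Theorem 2 is optimal when $L_f\gg L_c$. The constant $c$ is conservative, so the results determine the order of the stepsize rather than a practical value.
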